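\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}
\title{Inertial particles in time-correlated flows:\\
exact Lyapunov exponent and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the aggregation--disorder transition of inertial particles
in one-dimensional flows with bounded velocity gradients. When the
gradient seen by a particle is a telegraph noise, we obtain the
Lyapunov exponent and the rate of caustics in closed form for all
Stokes numbers and switching rates. We prove that for every $St>1/4$
the exponent changes sign exactly once as the lifetime of the
expanding state is varied. We then drop the assumption on the
Lagrangian statistics. For $St>1/4$ every ergodic gradient process is
reproduced to any accuracy, together with its exponent, by a
homogeneous random flow. For $St\le1/4$ this is possible if and only
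if the exponent is not positive. This gives the exact range of the
exponent and of the caustic rate over all homogeneous flows. At
$St=1/4$ the supremum of the exponent jumps from zero to the
stretching rate of a steady expansion.
\end{abstract}

\maketitle

\section{Introduction}

Compressibility and inertia compete in the clustering of particles
suspended in a random flow. In one dimension fluid tracers keep their
order and their paths coalesce \cite{FGV}. Heavy particles can
overtake each other at caustics, and with enough inertia their
Lyapunov exponent becomes positive \cite{D85,WM03}.

This transition is solved for flows that are white in time
\cite{WM03}. For flows with memory there are expansions in the Kubo
number \cite{W11,GM13,GM16}, and a solution in the persistent limit,
where the exponent is always negative \cite{MM19}. The obstacle in
between is preferential sampling: the statistics of the fluid gradient
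along a particle path is not known in advance.

Falkovich, Musacchio, Piterbarg and Vucelja \cite{FMPV} avoided this
obstacle by postulating that the Lagrangian gradient is a telegraph
noise, with a bias fixed by conservation of the mean separation. For
$St<1/4$ they wrote the exponent in terms of hypergeometric functions
of two variables. For $St>1/4$ they reduced the stationary
distribution to quadratures, and its evaluation showed a window of
Kubo numbers with positive exponent for $St\gtrsim4.3$. The same
linear equation describes a quantum particle in a two-valued Markov
potential, which is solvable by quadratures \cite{BP70,LGP}.
Hypergeometric solutions are known for related products of random
matrices with exponentially distributed parameters \cite{CTT}. The
value $1/4$ also appears for periodically forced pendulum equations,
where it is the optimal bound for the attractor to be a circle
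\cite{L88,M05}.

These results leave open whether an actual velocity field can produce
the postulated noise, and which exponents homogeneous flows can have
at all.

Here we first solve the telegraph model in closed form, with arbitrary
switching rates, and prove that its transition is a single analytic
surface extending down to $St=1/4$. We then determine which Lagrangian
gradient processes can be approximated by homogeneous flows. The
answer includes every telegraph noise with $St>1/4$, and it yields
optimal bounds on the Lyapunov exponent for arbitrary time
correlations.

\section{Model}

A heavy particle with Stokes time $\tau$ obeys
\begin{equation}
\tau\ddot X=u(X,t)-\dot X .
\end{equation}
We call the random field $u$ a {\it homogeneous flow} if it is
bounded, smooth in $X$, measurable in $t$, statistically invariant
under translations of $X$, and satisfies $|\partial_Xu|\le s$. The
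Stokes number is $St=s\tau$. The initial position and velocity of the
particle are arbitrary and not random.

An infinitesimal separation $R$ and relative velocity $V$ evolve
according to
\begin{equation}
\dot R=V,\qquad \tau\dot V=S(t)R-V,
\label{lin}
\end{equation}
where $S(t)=\partial_Xu(X(t),t)$. Let $M(t)$ be the propagator of
(\ref{lin}) and $\lambda_t=t^{-1}\ln\|M(t)\|$. Let $tJ_t$ be the
number of caustics, i.e.\ zeros of $R$, up to time $t$. By Sturm's
theorem this number varies by at most one among nonzero solutions. If
$S$ is stationary and ergodic, $\lambda_t$ and $J_t$ converge almost
surely to constants $\lambda$ and $J$ \cite{PF}.

We set
\begin{equation}
g=\frac1{2\tau},\quad a=\frac s\tau,\quad
w=\sqrt{g^2+a},\quad k=\sqrt{g^2-a},
\end{equation}
with $k=i\kappa$, $\kappa>0$, for $St>1/4$. The function
$\psi=e^{gt}R$ and the shifted particle-velocity gradient
$x=\dot\psi/\psi=V/R+g$ satisfy
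\begin{equation}
\ddot\psi=E\psi,\qquad \dot x=E-x^2,
\label{ric}
\end{equation}
where $E=g^2+S/\tau\in[k^2,w^2]$. The growth rate of $\psi$ is
$\gamma=\lambda+g$.

In the telegraph model $S$ jumps from $-s$ to $s$ at rate $\nu_1>0$,
and back at rate $\nu_2>0$. We write $\nu=\nu_1+\nu_2$ and $Ku=s/\nu$.
In Ref.~\cite{FMPV} the rates are tied by
\begin{equation}
\nu_2-\nu_1=\frac{s}{1+\nu\tau}=\frac{a}{\nu+2g}.
\label{closure}
\end{equation}
We impose this relation only in Secs.~\ref{short} and \ref{long}.

\section{Statistics of particle-velocity gradients}

In this section and the next $S$ is a telegraph noise, and $p_\pm$ are
the stationary densities in the states $\pm s$.

\subsection{Small Stokes number}

For $St<1/4$ the variable $x$ is confined to $(k,w)$. The stationary
solution found in \cite{FMPV} can be written as
\begin{equation}
p_+=\frac{Cf_+f_-}{w^2-x^2},\qquad p_-=\frac{Cf_+f_-}{x^2-k^2},
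\end{equation}
where
\[
f_+=\Big(\frac{w-x}{w+x}\Big)^{m},\qquad
f_-=\Big(\frac{x-k}{x+k}\Big)^{\tilde m},
\]
$m=\nu_2/2w$ and $\tilde m=\nu_1/2k$. Note that
$f_+'=-\nu_2f_+/(w^2-x^2)$ and $f_-'=\nu_1f_-/(x^2-k^2)$.

The mean of $x$ is generated by a single integral,
$Z=\int_k^wf_+f_-'\,dx$. Indeed, $\int p_-dx=\nu_2/\nu$ gives
$C=\nu_1\nu_2/(\nu Z)$. At fixed $m$ we have
$w\partial_wf_+=-xf_+'$, so that
\begin{equation}
\gamma=\langle x\rangle=-\frac{2a}{\nu Z}\int_k^wxf_+'f_-'\,dx
=\frac{2a}{\nu}\,w\partial_w\ln Z,
\label{logder}
\end{equation}
where the derivative is taken at fixed $m,\tilde m,k$.

Put $r=(w-k)/(w+k)$. The substitution $(w-x)/(w+x)=ry$ turns
$(x-k)/(x+k)$ into $r(1-y)/(1-r^2y)$, and $Z=-\int f_-f_+'\,dx$ into
Euler's integral. Up to a factor depending only on $m$ and $\tilde m$,
\[
Z=r^{m+\tilde m}F(r^2),\quad
F(y)={}_2F_1(m,\tilde m;m+\tilde m+1;y).
\]
Since $w\partial_w\ln r=wk/a$, Eq.~(\ref{logder}) becomes
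\begin{equation}
\gamma=\frac{\nu_1w+\nu_2k}{\nu}
+\frac{4wk}{\nu}\,\frac{r^2F'(r^2)}{F(r^2)} .
\label{small}
\end{equation}

\subsection{Large Stokes number}

For $St>1/4$ we put $\dot\psi=\mathcal A\cos\phi$ and
$\kappa\psi=\mathcal A\sin\phi$, with $\phi$ taken modulo $\pi$. Let
$c=g^2/a=1/(4St)$. In the contracting state $\mathcal A$ is constant
and $\dot\phi=\kappa$. In the expanding state
\begin{equation}
\dot\phi=v(\phi)=\frac a\kappa(\cos2\phi-c),\qquad
\frac{\dot{\mathcal A}}{\mathcal A}=\frac a\kappa\sin2\phi .
\label{angle}
\end{equation}
Each contracting episode rotates $\phi$ by an exponentially
distributed angle, whose density on the circle is bounded below. By
Doeblin's criterion the stationary law is unique and gives the time
averages for every initial angle. It solves
\begin{equation}
\kappa p_-'=\nu_2p_+-\nu_1p_-,\qquad vp_++\kappa p_-=J .
\label{stat}
\end{equation}

Let $\phi_t$ be the backward flow, $\partial_t\phi_t=-v(\phi_t)$ with
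$\phi_0=\phi$. Put $\delta=\phi_t-\phi$ and $n=\nu_1/2\kappa$. Then
\begin{equation}
\begin{split}
p_-&=\frac{J\nu_2}{\kappa}\int_0^\infty e^{2n\delta-\nu_2t}\,dt,\\
p_+&=\frac{J\nu_1}{\kappa}\int_0^\infty e^{2n\delta-\nu_2t}\,
\partial_\phi\phi_t\,dt .
\end{split}
\label{dens}
\end{equation}
The first of Eqs.~(\ref{stat}) is checked by differentiation. The
second follows from $v(\phi)\partial_\phi\phi_t=v(\phi_t)$ and an
integration by parts in $t$.

We now impose $\int p_-d\phi=\nu_2/\nu$ and average
$\dot{\mathcal A}/\mathcal A$. With
$I(t)=\pi^{-1}\int_0^\pi e^{2n\delta}d\phi$ the result is
\begin{equation}
\begin{split}
1&=\frac{\pi J\nu}{\kappa}\int_0^\infty e^{-\nu_2t}I\,dt,\\
\gamma&=\frac{\pi J\nu_1w}{\kappa}\int_0^\infty e^{-\nu_2t}hI\,dt .
\end{split}
\label{laplace}
\end{equation}
The angular integrals are done in Appendix~\ref{appA}. In terms of
$T=\tanh wt$ and $Q=1-c^2(1-T^2)$ they give
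\begin{equation}
\begin{split}
h&=(T+czT^2)/Q,\\
\nu_1I+\dot I&=\nu_1I\,[1+c(1-T^2)+(1+c)zT]/Q,
\end{split}
\label{hI}
\end{equation}
where $z$ is a {\it decreasing} function of $T$ with
\begin{equation}
0\le z\le\sqrt{1-T^2}/T .
\label{zbound}
\end{equation}

\section{Lyapunov exponents}

One formula covers both regimes, and it also gives the rate of
caustics.

{\bf Theorem 1.} {\it For all $\nu_1,\nu_2>0$ and $St\ne1/4$,
\begin{multline}
\lambda+i\pi J=-\frac1{2\tau}+\frac{\nu_1w+\nu_2k}{\nu}
+\frac{\nu_1\nu_2\,r^2}{\nu\,(m+\tilde m+1)}\\
\times\frac{{}_2F_1(m+1,\tilde m+1;m+\tilde m+2;r^2)}
{{}_2F_1(m,\tilde m;m+\tilde m+1;r^2)} .
\label{main}
\end{multline}
At $St=1/4$ one takes the limit $k^2\to+i0$.}

To prove it, keep $a,\nu_1,\nu_2$ fixed and regard $g^2$ in
(\ref{ric}) as a complex spectral parameter. We use a standard
property of bounded ergodic potentials \cite{JM,CS,PF}. There is a
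function $\Omega(g^2)$, analytic off $(-\infty,a]$, whose limit from
above at every real point is $\gamma+i\pi J$.

Off the cut, $w$ and $k$ lie in the same quadrant of the right
half-plane. Hence $|r|<1$ and ${\rm Re}(m+\tilde m)>0$. The identity
\[
(\nu\Omega-\nu_1w-\nu_2k)\,F(r^2)=4wk\,r^2F'(r^2)
\]
holds for $g^2>a$ by (\ref{small}). It therefore holds in the cut
plane and, in the limit, for $0\le g^2<a$. There $r^2$ lies on the
unit circle and differs from $1$, so it is a regular point of the
hypergeometric equation. If $F$ vanished at this point, the identity
would give $F'=0$ and then $F\equiv0$. We may thus divide by $F$,
which gives (\ref{main}).

The sign of $\lambda$ is hard to read from (\ref{main}), since $r$ and
$\tilde m$ are complex. It is determined by the real representation
(\ref{laplace}).

{\bf Theorem 2.} {\it For every $St>1/4$ and $\nu_1>0$ there is a
critical rate $0<\nu_c<\infty$ such that $\lambda>0$ for
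$\nu_2<\nu_c$ and $\lambda<0$ for $\nu_2>\nu_c$. The zero is simple,
and $\nu_c$ depends analytically on $s$, $\tau$ and $\nu_1$.}

Subtract $g$ times the first of Eqs.~(\ref{laplace}) from the second,
and integrate the term $\nu_2I$ by parts, using $I(0)=1$. This gives
\begin{equation}
\frac{\kappa\lambda}{\pi J}=\int_0^\infty e^{-\nu_2t}B(t)\,dt-g ,
\label{sign}
\end{equation}
where $B=\nu_1whI-g(\nu_1I+\dot I)$ does not depend on $\nu_2$. Put
$q=g/w=\sqrt{c/(1+c)}$. By (\ref{hI}), $B=\nu_1wIT\Psi/Q$ with
\[
\Psi=1+qcT-\frac{q(1+c)}{T}-z\,[\,q(1+c)-cT\,].
\]
The bracket is positive and decreasing, because $q(1+c)>c$. Since $z$
is nonnegative and decreasing, $\Psi$ increases strictly with $T$,
from $-\infty$ to $1-q>0$. So $B$ changes sign at a single time
$t_0>0$, and it tends to a positive constant.

Multiply the right-hand side of (\ref{sign}) by $e^{\nu_2t_0}$. The
derivative of the product with respect to $\nu_2$ is
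\[
-\int_0^\infty(t-t_0)B\,e^{-\nu_2(t-t_0)}dt-gt_0e^{\nu_2t_0}<0 .
\]
The right-hand side itself tends to $+\infty$ as $\nu_2\to0$ and to
$-g$ as $\nu_2\to\infty$. It therefore has exactly one zero, which is
simple. Analyticity follows from (\ref{main}) and the implicit
function theorem.

The chaotic window of Ref.~\cite{FMPV} is the part of the region
$\nu_2<\nu_c$ that satisfies (\ref{closure}). We now locate its two
edges for large $St$. In units where $a=1$ we have
\[
g=\frac{1}{2\sqrt{St}},\qquad Ku=\frac{\sqrt{St}}{\nu},\qquad
Ku\,St=\frac1{8g^3\nu}.
\]

\subsection{Short-correlated flows}
\label{short}

Let $\nu\to\infty$ with $g\nu^{1/3}\to\zeta\in[0,\infty)$. By
(\ref{closure}), $\nu_{1,2}=\nu/2+O(1/\nu)$. According to
Appendix~\ref{appA}, $e^{-\nu_2t}I=e^{\Phi}W$, where
\[
\Phi=4n\arctan\Big(\frac w\kappa\tanh\frac{wt}2\Big)-\nu_2t,
\]
and $W$ is the average over an angle $\Sigma$ of
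$\exp\{2n[\arcsin(\rho\cos\Sigma)-\arcsin\rho]\}$, with
$\rho=T/\sqrt Q$.

For $t=\nu^{-1/3}y$ one finds $\Phi\to\zeta^2y-y^3/12$,
$W\sim(\pi\nu t)^{-1/2}$ and $h\sim t$. Since $\Phi$ is concave, it is
bounded above by ${\rm const}-y$ uniformly for large $\nu$. The
inequality $\arcsin\rho-\arcsin(\rho\cos\Sigma)\ge T(1-\cos\Sigma)$
gives $W=O((\nu T)^{-1/2})$, and (\ref{zbound}) gives $h=O(t)$.
Dominated convergence in (\ref{laplace}) then yields
\begin{equation}
\nu^{1/3}\lambda\to
\frac{\int_0^\infty(y/2-\zeta)\,y^{-1/2}e^{\zeta^2y-y^3/12}dy}
{\int_0^\infty y^{-1/2}e^{\zeta^2y-y^3/12}dy}.
\label{white}
\end{equation}

This limit is positive at $\zeta=0$ and changes sign once. Indeed,
after the rescaling $y\to\zeta y$ and an integration by parts, the
numerator is a positive multiple of
\[
\int_0^\infty\frac{e^{\zeta^3(y-y^3/12)}-1}{\zeta^3}\,
\frac{d}{dy}\Big(\frac{y^{-1/2}}{y+2}\Big)dy ,
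\]
which decreases strictly in $\zeta$ and tends to $-\infty$.

The denominator in (\ref{white}) is
$\pi^{3/2}[{\rm Ai}^2(\zeta^2)+{\rm Bi}^2(\zeta^2)]$, and the limit is
exactly the Gaussian white-noise exponent of Ref.~\cite{WM03}. Its
zero lies at $Ku\,St=K_c$, with the known value $K_c\approx1.77$
\cite{WM03,MM19}. This replaces the estimate $1.6$ of
Ref.~\cite{FMPV}: the two-valued nature of the noise leaves no trace
in the limit.

\subsection{Long-correlated flows}
\label{long}

Condition (\ref{closure}) reads $\nu_2=\sqrt{1+(\nu_1+g)^2}-g$. By
(\ref{main}), $\lambda$ is then analytic in $(g,\nu_1)$ near the
origin, where $r^2=-1$, $m=1/2$ and $\tilde m=0$. Since
\[
\tfrac23\,{}_2F_1(\tfrac32,1;\tfrac52;-1)
=\int_0^1\frac{\sqrt y\,dy}{1+y}=2-\frac\pi2,
\]
we obtain $\lambda=(\pi/2-1)\nu_1-g+O(g^2+\nu_1^2)$. Near the origin
there is thus a single zero, at $\nu_1=2g/(\pi-2)+O(g^2)$. Its Kubo
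number is
\begin{equation}
Ku_+=\sqrt{St}-\frac{4-\pi}{2\pi-4}+O(St^{-1/2}).
\label{upper}
\end{equation}
No other zero exists for bounded $\nu$ and small $g$, because
(\ref{laplace}) gives $\gamma>0$ at $g=0$ for every $\nu_1>0$.

Every sequence with $St\to\infty$ and $Ku\,St\ge\epsilon>0$ has a
subsequence covered by one of the two limits. Hence, for large $St$,
the exponent is positive for $(K_c+\epsilon)/St\le Ku<Ku_+$. It is
negative for $Ku>Ku_+$ and for $\epsilon\le Ku\,St\le K_c-\epsilon$.

\section{Homogeneous flows}

We now return to actual velocity fields, where $S(t)$ is produced by
the motion of the particle.

\subsection{Realizable gradients}

For $St\le1/4$ homogeneity imposes a constraint, by the argument
familiar for tracers. The interval $k\le x\le w$ is forward invariant
under (\ref{ric}). For a solution starting in it with $\psi(0)=1$ we
have $\psi\ge e^{kt}\ge1$. A second solution is
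$\psi\int_0^t\psi^{-2}dt'\le t\psi$. Therefore
\begin{equation}
R(t)\le C\|M(t)\|,\qquad \|M(t)\|\le C(1+t)R(t).
\label{cone}
\end{equation}
Here and below $C$ stands for constants depending only on $s$ and
$\tau$.

This applies to $R=\partial X(t)/\partial X(0)$, for which $x(0)=g$.
The mean displacement does not depend on $X(0)$, so
$\langle R\rangle=1$. Since $R>0$, Markov's inequality and the
Borel--Cantelli lemma give $\limsup t^{-1}\ln R\le0$. Thus, almost
surely,
\begin{equation}
k-g\le\liminf\lambda_t\le\limsup\lambda_t\le0,\qquad J_t\to0 .
\label{over}
\end{equation}

It turns out that $\lambda\le0$ is the only constraint, and that it
disappears as soon as caustics are possible.

{\bf Theorem 3.} {\it Let $s(t)$ be a stationary ergodic process with
$|s(t)|\le s$, and let $\lambda$ and $J$ be the exponent and caustic
rate of (\ref{lin}) driven by it. If $St\le1/4$, assume $\lambda\le0$.
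For every $\epsilon>0$ there is a stationary homogeneous flow, defined
jointly with $s(t)$, with the following property. For any initial
condition of the particle, almost surely, the times at which
$S(t)\ne s(t)$ have upper density at most $\epsilon$, and}
\[
\limsup|\lambda_t-\lambda|\le\epsilon,\qquad
\limsup|J_t-J|\le\epsilon .
\]

The proof is given in Appendix~\ref{appB}. The flow collects the
particles in zones where it is linear with slope $s(t)$. When
$\lambda>0$ they would soon leave these zones. However, for $St>1/4$ a
compression of bounded duration rotates the plane $(X,\dot X)$ through
any angle. One can thus turn the elongated cloud of particles onto the
direction that is about to be contracted. A weak small-scale ripple
hardly moves the cloud, but it tilts infinitesimal separations away
from that direction. The cloud stays confined while nearby
trajectories keep separating.

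In particular, every point of the phase diagram of Theorem~2 is
approached by homogeneous flows, whether or not (\ref{closure}) holds.
These flows still have $\langle R\rangle=1$, but this average need not
reflect typical trajectories. The choice $s(t)\equiv s$ shows that
inertial particles can even spend nearly all their time in expanding
regions, contrary to the usual picture of preferential sampling.

\subsection{Range of the exponent}

For $St\le1/4$ let $\mathcal K$ be the segment $k-g\le\lambda\le0$,
$J=0$. For $St>1/4$ and $\xi>w$ define
\begin{align*}
P(\xi)&=\frac1\kappa\Big(\frac\pi2+\arctan\frac\xi\kappa\Big)
+\frac1{2w}\ln\frac{\xi+w}{\xi-w},\\
G(\xi)&=\frac12\ln\frac{\xi^2+\kappa^2}{\xi^2-w^2},
\end{align*}
and let $\mathcal K$ be the closure of the set of points
\begin{equation}
J=\frac1{P(\xi)},\qquad 0\le\lambda+g\le\frac{G(\xi)}{P(\xi)} .
\label{region}
\end{equation}
As $\xi$ goes from $w$ to $\infty$, $P$ decreases from $\infty$ to
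$\pi/\kappa$, and $G/P$ goes from $w$ to $0$.

{\bf Theorem 4.} {\it In every homogeneous flow, almost surely, all
limit points of $(\lambda_t,J_t)$ lie in $\mathcal K$. Every point of
$\mathcal K$ is attained to any accuracy by a stationary homogeneous
flow. In particular, over all homogeneous flows,}
\begin{equation}
\sup\lambda=
\begin{cases}
0, & St\le1/4,\\[2pt]
(\sqrt{1+4St}-1)/2\tau, & St>1/4 .
\end{cases}
\label{jump}
\end{equation}

For $St\le1/4$ this follows from (\ref{over}) and from Theorem~3,
applied to constant gradients in $[-s,0]$.

Let $St>1/4$. Since $\det M=e^{-2gt}$ we have $\lambda_t\ge-g$, and by
Sturm comparison zeros of $R$ are at least $\pi/\kappa$ apart. For the
upper bound we use a verification argument of optimal control. Put
$E_*(x)=-\kappa^2$ for $x<\xi$ and $E_*(x)=w^2$ for $x>\xi$. Define
$U$ by $U'=(x-\xi)/(x^2-E_*)$. Then $U-\ln|x|\to U_\pm$ as
$x\to\pm\infty$, with $U_+-U_-=G-\xi P$.

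The function $Y=\ln|\psi|+U(x)$ differs from
$\ln|(\psi,\dot\psi)|$ by a bounded amount. It jumps by $G-\xi P$ at
each caustic. Between caustics
\[
\dot Y=x+U'(E-x^2)=\xi+U'(E-E_*)\le\xi .
\]
Every limit point therefore satisfies
$\lambda+g\le\xi+J(G-\xi P)$ for all $\xi>w$. If $0<J<\kappa/\pi$, the
choice $P(\xi)=1/J$ gives (\ref{region}). The cases $J=0$ and
$J=\kappa/\pi$ follow from $\xi\to w$ and $\xi\to\infty$. Moreover
$|E|\le w^2$, so $w|\psi|+|\dot\psi|$ grows at most at rate $w$, and
$\lambda\le w-g$.

Conversely, fix $\xi$ and $0\le\vartheta\le1$. Let $x$ run
periodically from $+\infty$ to $-\infty$ with
\[
-\frac{dt}{dx}=\frac{\vartheta}{x^2-E_*}
+\frac{1-\vartheta}{x^2+\pi^2/P^2}.
\]
Then $E=\dot x+x^2$ lies between $E_*$ and $-\pi^2/P^2$, hence in
$[-\kappa^2,w^2]$. The period is $P$, and in each period $|\psi|$ is
multiplied by $e^{\vartheta G}$. With a uniform random phase this is
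an ergodic signal with $J=1/P$ and $\lambda+g=\vartheta G/P$.
Theorem~3 completes the proof.

\section{Conclusions}

The Lyapunov exponent and the caustic rate of the telegraph model are
given by one ratio of Gauss functions. With free switching rates the
transition is a single analytic surface, present for all $St>1/4$.
Under the constraint (\ref{closure}) the edges of the chaotic window
at large $St$ are $K_c/St$ and (\ref{upper}). We have not proved that
this window is a single interval for every $St$, and the position
$St\approx4.3$ of its tip remains a numerical result of
Ref.~\cite{FMPV}.

For general homogeneous flows we found which Lagrangian statistics can
be approximated, and the exact range of $(\lambda,J)$. The supremum of
the exponent jumps from $0$ to $2(\sqrt2-1)s$ when caustics first
become possible. The flows that approach it are specially designed and
have two widely separated length scales, so they are not models of
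turbulence. They show that any stronger bound must use more than
homogeneity, stationarity and the size of the gradient.

\appendix

\section{Angular integrals}
\label{appA}

The expanding flow carries $x_t=\kappa\cot\phi_t$ to
$x=\kappa\cot\phi$ in time $t$, so that $w(x-x_t)=T(w^2-xx_t)$. Put
$\Sigma=\phi_t+\phi$ and $\bar c=\sqrt{1-c^2}=w\kappa/a$. Multiplying
the relation by $\sin\phi\sin\phi_t/a$ gives
\[
\bar c\sin\delta-cT\cos\delta=-T\cos\Sigma .
\]
Let $\rho=T/\sqrt Q<1$ and $A=\arctan(cT/\bar c)$. By continuity in
$t$,
\[
\delta=A+b,\qquad b=-\arcsin(\rho\cos\Sigma).
\]
The maximum of $\delta$, reached at $\Sigma=\pi$, equals
$2\arctan[(w/\kappa)\tanh(wt/2)]$.

As $\phi$ increases by $\pi$, $\Sigma$ increases monotonically by
$2\pi$. We have $2\,d\phi=(1-\delta')d\Sigma$ and
$2\,d\phi_t=(1+\delta')d\Sigma$, where
$\delta'=\rho\sin\Sigma/\cos b$. Dropping a total derivative,
\[
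I=\frac1{2\pi}\int_0^{2\pi}e^{2n\delta}d\Sigma
=e^{2nA}\mathcal F(\rho^2),
\]
with $\mathcal F(y)={}_2F_1(in,-in;1;y)$. The last step is the
termwise average of
$\cosh2nb={}_2F_1(in,-in;\frac12;\rho^2\cos^2\Sigma)$.

Let $\Theta$ be the mean of $\tan b$ with weight $e^{2nb}d\Sigma$.
Since $\rho\partial_\rho b=\tan b$, we have
$\Theta=\rho^2\mathcal F'/(n\mathcal F)$. Using
$1-\rho^2=\bar c^2(1-T^2)/Q$, define
\begin{equation}
z=\frac{\bar c\,(1-T^2)}{T^2}\,\Theta
=\frac{(1-\rho^2)\mathcal F'(\rho^2)}{n\bar c\,\mathcal F(\rho^2)} .
\end{equation}
The Taylor coefficients $a_j$ of $\mathcal F$ are positive and satisfy
$(j+1)^2a_{j+1}=(j^2+n^2)a_j$. Hence
\[
(1-y)\mathcal F'(y)=\sum_{j\ge0}\frac{n^2-j}{j+1}\,a_jy^j .
\]
So $n\bar cz$ is the mean of a decreasing function of $j$ with weights
$a_j\rho^{2j}$. It decreases with $\rho$, and therefore with $T$. The
bounds (\ref{zbound}) follow from $\mathcal F'>0$ and
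$|\tan b|\le\rho/\sqrt{1-\rho^2}$.

By (\ref{angle}) and (\ref{dens}), the function $h$ in (\ref{laplace})
is given by
\[
\bar c\,hI=\frac1{2\pi}\int_0^{2\pi}
e^{2n\delta}\sin(\Sigma-\delta)(1+\delta')\,d\Sigma .
\]
The weight is even in $\Sigma$, and the even part of the remaining
factor is
\begin{multline*}
-\cos\Sigma\sin\delta+\delta'\sin\Sigma\cos\delta\\
=\rho\cos A+\frac{1-\rho^2}{\rho}\sin A\tan b .
\end{multline*}
With $\sin A=c\rho$ and $\cos A=\bar c/\sqrt Q$ this gives the first
of Eqs.~(\ref{hI}). Finally, at fixed $\Sigma$,
\[
\partial_t\delta=w(1-T^2)\,\frac{c\bar c+\bar c^2\tan b/T}{Q}.
\]
Since $w\bar c/\kappa=1+c$, it follows that
$\dot I=\nu_1I(1+c)[c(1-T^2)+zT]/Q$. This is the second of
Eqs.~(\ref{hI}).

\section{Construction of the flows}
\label{appB}

We prove Theorem~3. Turning an expanded direction onto a contracted
one is an idea of Ma\~n\'e and Bochi \cite{B02}, who used it to lower
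Lyapunov exponents. Here it is applied to the cloud of particles. The
use of a random shift to keep tangent vectors away from a contracted
direction is in the spirit of Ref.~\cite{BXY}.

Set $\tau=1$ and fix $\epsilon<1/4$. It suffices to obtain errors
$C\epsilon$. The logarithm of the length of a solution of (\ref{lin})
changes at a rate at most $\Lambda=2+s$ in absolute value. Choose a
smooth, odd, $2\pi$-periodic function $\chi$ with $|\chi'|\le1$,
$\chi>0$ on $(0,\pi)$ and $\chi(y)=y$ for $|y|\le1$.

Divide time into blocks of equal length $L$, with a uniform random
offset. Each block has its own independent center $X_c$, uniform
modulo $2\pi$. Put $y=X-X_c$ modulo $2\pi$ and $\bm y=(y,\dot X)$. To
{\it apply} a gradient $\sigma$ means to set $u=\sigma\chi(y)$. As
long as $|y|\le1$, both $\bm y$ and the tangent vector $(R,V)$ then
obey (\ref{lin}) with $S=\sigma$. Below, conditional probabilities are
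taken given the whole process $s(t)$, the offset, and the past of the
flow.

{\it Capture.} Each block starts with $u=0$ for a time $\ell_0$, after
which $-s$ is applied for a time $\ell_0$. There is $\mu>0$, depending
only on $s$, such that for large $\ell_0$ the particle then has
\begin{equation}
|\bm y|\le e^{-\mu\ell_0}
\label{capture}
\end{equation}
with conditional probability at least $1-\epsilon$.

Indeed, our flows satisfy $|u|\le\pi s$, so $|\dot X|\le\pi s+1$ after
finitely many blocks. At the end of the first stage
$\dot X=O(e^{-\ell_0})$, and $y$ is uniform because the motion has not
yet involved $X_c$. If $|y|\le(1-\epsilon)\pi$, the energy
$\dot X^2/2+s\int_0^y\chi$ lies below a fixed level under the barrier.
In the second stage the energy decreases at the rate $\dot X^2$. By
LaSalle's principle this compact sublevel set is attracted uniformly
to $\bm y=0$. That point is linearly stable, and any $\mu$ below its
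decay rate gives (\ref{capture}).

{\it Blocks for $St>1/4$.} Let $\ell$ be large, and put
\[
\eta=s/\ell,\quad N=\lceil e^{3\Lambda\ell}\rceil,\quad
\ell_0=4\Lambda\ell/\mu,\quad K=\lceil1/\epsilon\rceil .
\]
The capture is followed by $K$ cycles. Each cycle consists of a
{\it reset} of duration $2\pi/\kappa+1$, and then a {\it run} of
duration $\ell$ in which $s(t)$ is applied.

Let $M_j$ be the propagator of (\ref{lin}), driven by $s(t)$, over the
$j$th run. Let $e_j$ be the line that $M_j$ contracts most, and let
$f_j=M_je_j^\perp$. Let $f_0$ be the horizontal axis $\dot X=0$. Under
the gradient $-s$ every line passes through all directions in a time
$\pi/\kappa$, while $u=0$ preserves the horizontal axis. The $j$th
reset has four stages:
\begin{enumerate}
\item Apply $-s$ for the time $t_1<\pi/\kappa$ that makes $f_{j-1}$
horizontal.
\item Set $u=0$ for the time $2\pi/\kappa-t_1-t_2$.
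\item Set $u=(\eta/N)\sin(Ny+\theta_j)$ for unit time, with an
independent uniform phase $\theta_j$.
\item Apply $-s$ for the time $t_2<\pi/\kappa$ that turns the
horizontal axis onto $e_j$.
\end{enumerate}
This flow is homogeneous and stationary, and $|\partial_Xu|\le s$. It
is also statistically symmetric under reflection, has zero mean, and
its velocity correlation vanishes at lags beyond $L$.

Call a block {\it good} if in each of its runs the equation driven by
$s(t)$ has $|\ln\|M_j\|-\lambda\ell|\le\epsilon\ell$, and its number
of caustics is within $\epsilon\ell$ of $J\ell$. This event depends
only on $s(t)$ and the offset. Since $K$ is fixed, its probability
exceeds $1-\epsilon$ for large $\ell$. Put
$H=\max(1,e^{(\lambda+\epsilon)\ell})$. In a good block
$\|M_j\|\le H$, and the smaller singular value
$\sigma_j=e^{-\ell}/\|M_j\|\le e^{-\ell/2}$ satisfies
\begin{equation}
\sigma_jH\le\max(e^{-\ell/2},e^{-(1-2\epsilon)\ell})=e^{-\ell/2}.
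\label{thin}
\end{equation}

{\it Confinement.} Suppose that the block is good and that
(\ref{capture}) holds. We claim that at the start of the $j$th reset
\begin{equation}
|\bm y|\le H/N,\qquad {\rm dist}(\bm y,f_{j-1})\le\eta/N .
\label{induct}
\end{equation}
For $j=1$ this follows from (\ref{capture}). Assume it for some $j$.
With $u=0$ in stage 3, the reset would be a linear map taking
$f_{j-1}$ to $e_j$, bounded by $C$ together with its inverse. The
ripple changes $\bm y$ by at most $C\eta/N$. At the start of the run
we thus have $|\bm y|\le CH/N$ and
${\rm dist}(\bm y,e_j)\le C\eta/N$.

At the end of the run the component of $\bm y$ along $f_j$ is at most
$C\eta H/N$. By (\ref{thin}), the transverse component is at most
$Ce^{-\ell/2}/N$. For large $\ell$ this gives (\ref{induct}) for
$j+1$. Throughout the cycle $|\bm y|\le Ce^{\Lambda\ell}H/N<1$, which
justifies the use of the linear equations. Hence $S(t)=s(t)$ in all
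runs of the block.

{\it Stretching.} Follow the tangent vector with a fixed initial
value. Its polar angle $\omega$ obeys
\[
\dot\omega=S\cos^2\omega-\sin\omega\cos\omega-\sin^2\omega .
\]
During stage 3, (\ref{induct}) gives $|\dot X|\le C\eta/N$, so $Ny$
changes by $O(\eta)$. Hence $S=\eta\cos\theta+O(\eta^2)$, where
$\theta$, the initial value of $Ny+\theta_j$, is conditionally
uniform. At the end of the stage
\[
\omega=\omega_0+\eta D\cos\theta+O(\eta^2).
\]
Here $\omega_0$ and $D$ depend only on the angle at the start of the
stage. The coefficient $D$ is the integral of $\cos^2\omega$, with a
positive weight, along the solution with $S=0$. It is positive and
continuous in the initial angle, so $D\ge1/C$.

The event $|\sin\omega|\le\eta^2$ therefore confines $\cos\theta$ to
an interval of length $C\eta$, and it has conditional probability at
most $C\sqrt\eta$. Outside this event the tangent vector starts the
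run at an angle at least $\eta^2/C$ from $e_j$. Its growth factor in
the run then lies between $\eta^2\|M_j\|/C$ and $\|M_j\|$. For large
$\ell$ the logarithm of this factor is within $2\epsilon\ell$ of
$\lambda\ell$.

{\it Time averages.} Call a good block {\it successful} if the capture
and all $K$ stretching estimates hold. For large $\ell$ this has
conditional probability at least
$1-\epsilon-CK\sqrt\eta\ge1-2\epsilon$.

The shift of an ergodic process by $L$ is ergodic for all but
countably many $L$, and we choose $\ell$ accordingly. Good blocks then
have frequency at least $1-\epsilon$. By the strong law for bounded
martingale differences, successful blocks have lower frequency at
least $1-3\epsilon$. Their runs cover all but a fraction $C\epsilon$
of the time.

In the remaining time the growth rate is bounded by $\Lambda$ in
absolute value, and caustics are at least $\pi/\kappa$ apart. Applying
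this to two independent tangent vectors proves Theorem~3 for $St>1/4$.

{\it Blocks for $St\le1/4$.} Now $\lambda\le0$ and no reset is needed.
A block consists of a capture with $\ell_0=2\epsilon\ell/\mu$ and a
single run. Call it good if
$|\ln\|M_1\|-\lambda\ell|\le\epsilon\ell$ and the norm of the
propagator stays below $e^{\epsilon\ell}$ throughout the run. Since
$\lambda\le0$, the probability of this tends to one as
$\ell\to\infty$.

In a good block a captured particle has
$|\bm y|\le e^{-\epsilon\ell}$ during the run, so $S(t)=s(t)$. The
tangent vector that starts from $(1,0)$ has $x\in[k,w]$ at all times.
By (\ref{cone}) its growth in the run equals $\|M_1\|$ up to a factor
$C(1+\ell)$, and it has no caustics. The same time averaging completes
the proof.

\end{document}
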